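\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,a4wide}
\allowdisplaybreaks
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ngl}{\mathfrak{n}}
\newcommand{\cc}{\mathbf{c}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Lip}{\operatorname{Lip}}
\newcommand{\sN}{\mathsf{N}}
\newcommand{\sT}{\mathsf{T}}
\newcommand{\sH}{\mathsf{H}}
\newcommand{\sK}{\mathsf{K}}

\begin{document}

\title[Vortices with arbitrary profiles for the gSQG equation]{Rotating and traveling vortices with arbitrary profiles for the generalized SQG equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We desingularize rotating and traveling point vortex configurations of the generalized surface quasi-geostrophic (gSQG) equation in the whole range $0<s\le1$. Each vortex core is a rearrangement of an arbitrary prescribed integrable function of one sign, with support of small measure. The smallness threshold does not depend on these functions. The configuration needs neither symmetry nor nondegeneracy: a nonzero Brouwer degree suffices. All superlevel sets of a core of size $\varepsilon$ are strictly convex, and their curvature is that of a circle up to a relative error $O(\varepsilon^{4-2s})$.
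\end{abstract}

\maketitle

\section{Introduction and main results}

This paper concerns the gSQG equation
\begin{equation}\label{gsqg}
\partial_t\vartheta+\mathbf v\cdot\nabla\vartheta=0,\qquad \mathbf v=\nabla^\perp(-\Delta)^{-s}\vartheta\qquad\text{in }\R^2,
\end{equation}
where $0<s\le1$ and $(a_1,a_2)^\perp=(a_2,-a_1)$. It contains the Euler equation ($s=1$) and the SQG equation ($s=1/2$). Its simplest nonradial global solutions move rigidly, and many of them are obtained by replacing each point of a rigidly moving system of point vortices by a small core.

Much is known when the cores are patches. Co-rotating polygons of patches were constructed variationally by Turkington \cite{T} for $s=1$ and by Godard-Cadillac, Gravejat and Smets \cite{GGS} for $0<s<1$. Hmidi and Mateu \cite{HM} introduced a contour dynamics approach, which was extended to polygons in \cite{Gar} and to $s\le1/2$ in \cite{CQZZ2}. It produces convex patches near every nondegenerate configuration, as shown by Hassainia and Wheeler \cite{HW} for $s>1/2$ and by Cuba \cite{Cu} for $s\le 1/2$. Smoother cores have been built from a chosen relation between the scalar and the stream function; see \cite{Ao,CLQ} for the gSQG equation and \cite{CLW,LWZ} for the Euler equation in a domain.

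The flow preserves the distribution function of $\vartheta$, so it is natural to prescribe that function in each core. For the Euler equation this has been done by maximizing the energy over rearrangements, for instance for vortex pairs \cite{Bu} and near isolated local minima of the Kirchhoff--Routh function of a domain \cite{Wa}. For \eqref{gsqg}, the closest work is that of Cao, Qin, Zhan and Zou \cite{CQZZ}. They treat the regular polygon and the odd vortex pair, for $1/2\le s\le 1$ and identical cores. Their profile is bounded if $s<1$ and lies in $L^{4/3}$ if $s=1$. They also ask whether the cores are convex, a question raised for patches in \cite{GGS}. Here we remove the restrictions on $s$, on the integrability and on the symmetry, and we obtain convex level sets.

We first write down the equations. Let $G(x)=c_s|x|^{2s-2}$ with $c_s=\Gamma(1-s)/(4^s\pi\Gamma(s))$ if $s<1$, and $G(x)=-\frac1{2\pi}\ln|x|$ if $s=1$. In both cases
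\[
\nabla G(x)=-\beta|x|^{2s-4}x,\qquad \beta=\frac{\Gamma(2-s)}{2^{2s-1}\pi\Gamma(s)}.
\]
Put $q(x)=\frac\alpha2|x|^2-Wx_1$, where $\alpha W=0$. A function $\omega$ generates a solution rotating with angular velocity $\alpha$, or a traveling solution $\omega(x_1,x_2+Wt)$, when $\nabla^\perp(G*\omega+q)\cdot\nabla\omega=0$. We use the symmetrized weak form (compare \cite{De,Ma}): for $\varphi\in C_0^\infty(\R^2)$,
\begin{equation}\label{weak}
\frac12\iint\nabla^\perp G(x-y)\cdot\big(\nabla\varphi(x)-\nabla\varphi(y)\big)\omega(x)\omega(y)\,dxdy+\int\omega\,\nabla^\perp q\cdot\nabla\varphi\,dx=0.
\end{equation}
Under the hypotheses of \cite{CQZZ} this agrees with the unsymmetrized form used there.

Fix nonzero circulations $\gamma_1,\dots,\gamma_N$ with $W\sum\gamma_j=0$. The point vortex configurations with the same motion are the critical points of
\[
\mathcal H(z)=\sum_{i<j}\gamma_i\gamma_jG(z_i-z_j)+\sum_j\gamma_jq(z_j),\qquad z\in(\R^2)^N.
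\]
This function is invariant under rotations if $\alpha\ne0$ and under translations if $\alpha=0$. Accordingly, let $\mathfrak g(z)=\R\,(z_1^\perp,\dots,z_N^\perp)$ if $\alpha\neq0$, and $\mathfrak g(z)=\{(v,\dots,v):v\in\R^2\}$ if $\alpha=0$.

Discrete symmetries may be imposed if desired. Let $\Sigma\subset O(2)$ be a finite group, possibly trivial, acting on $\{1,\dots,N\}$. Let $\iota:\Sigma\to\{\pm1\}$ be a homomorphism with $q\circ Q=\iota(Q)q$ and $\gamma_{Q(j)}=\iota(Q)\gamma_j$. Set
\[
M=\{z:\ z_{Q(j)}=Qz_j\text{ for all }j\text{ and }Q\in\Sigma\}.
\]
Our hypothesis on the configuration is the following.
\begin{itemize}
\item[(H)] There are a linear subspace $S\subset M$ and a bounded relatively open set $U\subset S$ such that every $z\in\overline U$ consists of distinct points and satisfies $M\subset S+\mathfrak g(z)$, the field $\nabla(\mathcal H|_S)$ has no zero on $\partial U$, and $\deg(\nabla(\mathcal H|_S),U,0)\neq0$.
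\end{itemize}

We write $B_r$ for the disc of radius $r$ about the origin. A \emph{profile} is a function $0\le\xi\in L^1(\R^2)$ with $\int\xi=1$ and $|\{\xi>0\}|=\pi$. Its set of rearrangements is $\mathcal R(\xi)$, and its symmetric decreasing rearrangement is $\xi^*$.

\begin{theorem}\label{thm1}
Let $0<s\le1$ and assume \textup{(H)}. There are $\varepsilon_0,C>0$, depending only on $s$, $q$, the $\gamma_j$ and $U$, with the following property. Let $\xi_1,\dots,\xi_N$ be any profiles and let $\varepsilon_1,\dots,\varepsilon_N\in(0,\varepsilon_0]$, where $\xi_j^*$ and $\varepsilon_j$ are constant on $\Sigma$-orbits of indices. Then there are $z\in U$ and $\zeta_j\in\mathcal R(\xi_j)$ such that
\[
\omega=\sum_j\omega_j,\qquad \omega_j(x)=\frac{\gamma_j}{\varepsilon_j^2}\,\zeta_j\Big(\frac{x-z_j}{\varepsilon_j}\Big),
\]
has the following properties.
\begin{itemize}
\item[(i)] $\omega\circ Q=\iota(Q)\omega$ for $Q\in\Sigma$, the point $z_j$ is the center of mass of $\omega_j$, and $|\nabla\mathcal H(z)|\le C\max_j\varepsilon_j^2$.
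\item[(ii)] $\zeta_j=\xi_j^*\circ X_j^{-1}$ for a bi-Lipschitz homeomorphism $X_j$ of $\R^2$ with
\[
|X_j(0)|+\Lip(X_j-\id)\le C\varepsilon_j^{4-2s}.
\]
For $0<r\le2$, the set $X_j(B_r)$ is a convex $C^{1,1}$ domain of area $\pi r^2$, whose radius of curvature $R$ satisfies $|R/r-1|\le C\varepsilon_j^{4-2s}$ a.e. In particular, the support and all superlevel sets of $\zeta_j$ are strictly convex.
\item[(iii)] The function $\psi=G*\omega+q$ is constant on each curve $z_j+\varepsilon_jX_j(\partial B_r)$, $0<r\le2$. There are $\mu_j\in\R$ and nondecreasing $f_j:\R\to[0,\infty]$, positive exactly on $(0,\infty)$, such that
\[
\omega=\gamma_jf_j\big((\psi-\mu_j)/\gamma_j\big)\quad\text{a.e. in }z_j+B_{3\varepsilon_j/2}.
\]
\item[(iv)] Equation \eqref{weak} holds for all $\varphi$ if $s=1$, or if $s<1$ and
\begin{equation}\label{energy}
\iint|x-y|^{2s-2}\xi_j^*(x)\xi_j^*(y)\,dxdy<\infty\quad\text{for all }j.
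\end{equation}
In the remaining case it holds for all $\varphi$ that are affine near each of the $N$ points $z_j+\varepsilon_jX_j(0)$.
\item[(v)] $\mu_j=\gamma_j\varepsilon_j^{2s-2}\,G*\xi_j^*\big|_{|x|=1}+O(1)$ if $s<1$, and $\mu_j=\frac{\gamma_j}{2\pi}\ln\frac1{\varepsilon_j}+O(1)$ if $s=1$.
\end{itemize}
\end{theorem}

Hypothesis (H) holds near any isolated local extremum of $\mathcal H|_S$ at which $M\subset S+\mathfrak g(z)$, even a degenerate one. Our second result lists nondegenerate cases.

\begin{theorem}\label{thm2}
Let $0<s\le1$. In each of the following cases the conclusions of Theorem \ref{thm1} hold, with $|z-z^*|\le C\max_j\varepsilon_j^2$.
\begin{itemize}
\item[(a)] $z^*$ is any critical point of $\mathcal H$ with $\ker D^2\mathcal H(z^*)=\mathfrak g(z^*)$, and the profiles are arbitrary.
\item[(b)] $N\ge2$, $\gamma_j=1$, $z^*$ is the regular $N$-gon on the unit circle with $z_1^*=(1,0)$, $\alpha=\frac\beta2\sum_{j\ge2}|z_1^*-z_j^*|^{2s-2}$, and all cores have the same profile and size. Then $\omega$ is $N$-fold symmetric, and $\omega_1$ is even and nonincreasing in the modulus of the polar angle.
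\item[(c)] $N=2$, $\gamma_1=-\gamma_2=1$, $z_1^*=-z_2^*=(d,0)$, $W=\beta(2d)^{2s-3}$, and the two profiles are arbitrary. The cores are symmetric decreasing in $x_2$. If they have the same profile and size, $\omega$ can be taken odd in $x_1$.
\item[(d)] $\alpha>0$, the $\gamma_j>0$ and the profiles are arbitrary, and $z^*$ is the unique critical point of $\mathcal H$ on the $x_1$-axis with any prescribed ordering.
\end{itemize}
\end{theorem}

\begin{remark}
Cases (b) and (c) extend Theorems 1.1 and 1.5 of \cite{CQZZ} (we use the numbering of the arXiv version) to all $s$ and all profiles. Part (ii) makes their convergence $\zeta_j\to\xi_j^*$ quantitative, and gives it in $L^p$ whenever $\xi_j\in L^p$, $p<\infty$. The relation in (iii) is local, as it must be in case (b), where $\psi\to+\infty$ at infinity.
\end{remark}

\begin{remark}
Three features of Theorem \ref{thm1} are sharp.

First, \eqref{energy} holds for $\xi_j\in L^{2/(1+s)}$ by the Hardy--Littlewood--Sobolev inequality. For $s<1$ it is exactly the condition under which \eqref{weak} converges absolutely for every $\varphi$. To see the necessity, take $\varphi=x_1x_2$ and $\varphi=x_1^2-x_2^2$ near a core. The moduli of the two kernels add up to at least $c|x-y|^{2s-2}$, and $X_j$ is bi-Lipschitz.

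Second, the exponent $4-2s$ cannot be increased. Suppose that the Hessian of $q+\sum_{i\ne j}\gamma_iG(\cdot-z_i^*)$ at $z_j^*$ is not a multiple of the identity, as in case (c). Then the potential $V_j$ in \eqref{Vj} below oscillates by at least $c\varepsilon_j^{4-2s}$ on $X_j(\partial B_2)$. By (iii) this is also the oscillation of $G*\zeta_j$ on that curve, which is $O(\Lip(X_j-\id))$.

Third, the degree condition cannot be replaced by the mere existence of a critical point; see Lemma \ref{A3}.
\end{remark}

\begin{remark}
We prove neither uniqueness nor stability. We also do not show that our solutions are the energy maximizers of \cite{CQZZ,GGS}, so the convexity question is answered for the solutions constructed here. The patch theorems \cite{HW,Cu} allow the circulations to be adjusted, and thereby reach some configurations, such as stationary ones, that (H) does not cover.
\end{remark}

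The proof is not variational. In Section \ref{Sec2} we show that a core whose level curves are nearly round, each at its own scale, is in fact round up to the size of the external strain, with constants independent of the profile. In Section \ref{Sec3} this estimate drives a degree argument for smooth profiles, and then allows us to pass to arbitrary ones. Some ingredients are familiar. The Fourier multipliers are those of contour dynamics \cite{HH}. The comparison of chords is the principle behind Steiner symmetrization, used for \eqref{gsqg} in \cite{GPSY}. Conservation laws remove the redundant equations, as in \cite{HW}.

\section{Estimates for a single vortex core}\label{Sec2}

In this section all constants depend only on $s$, unless indicated otherwise.

\subsection{Nests of convex curves}
Let $e_\theta=(\cos\theta,\sin\theta)$, $t_\theta=(-\sin\theta,\cos\theta)$ and $I=[r_0,2]$ with $r_0>0$. A \emph{nest} is a family $(A_r)_{r\in I}$ of convex domains with $|A_r|=\pi r^2$, whose support function $h(r,\theta)$ is $C^2$ and satisfies $h_r>0$ and $R:=h+h_{\theta\theta}>0$. For $x=re_\theta$, the point of $\partial A_r$ with outer normal $e_\theta$ is $X(x)=he_\theta+h_\theta t_\theta$, and $R$ is the radius of curvature there. Set
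\[
a=\frac Rr-1,\qquad b=h_{r\theta},\qquad \eta=\|a\|_\infty+\|b\|_\infty,\qquad \psi_\rho=G*\mathbf 1_{A_\rho}.
\]
We call $\eta$ the \emph{distortion} of the nest.

\begin{proposition}\label{apriori}
There are $\eta_0,c,C>0$ with the following property. Let $\nu\ge0$ be a measure with density in $C_0^\infty((r_0,2))$, and let $\kappa\ge0$ satisfy $\kappa+\int\pi\rho^2d\nu=1$. Let $V\in C^2(\overline{A_2})$ with $|D^2V|\le\delta$. Suppose that
\[
\Psi=\int\psi_\rho\,d\nu(\rho)-\frac\kappa2|x|^2+V
\]
is constant on each $\partial A_r$, and that $\eta,\delta\le\eta_0$. Then $\eta\le C\delta$, and $-\partial_n\Psi\ge cr$ on $\partial A_r$.
\end{proposition}

The constants do not depend on $\nu$ or $r_0$. We assume these hypotheses for the rest of the section, and decrease $\eta_0$ as needed.

Differentiating the area gives $\int h_rR\,d\theta=2\pi r$. Since $|h_{r\theta}|\le\eta$, it follows that $h_r=1+O(\eta)$. The map $Y=X-\id$ satisfies
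\begin{equation}\label{dY}
Y_\theta=ra\,t_\theta,\qquad Y_r=(h_r-1)e_\theta+b\,t_\theta .
\end{equation}
Thus $Y$ is $C\eta$-Lipschitz, and we extend it to $\R^2$ with this property. Then $X$ is a bi-Lipschitz homeomorphism and $X(B_r)=A_r$ for $r\in I$.

Write $h=r+\cc(r)\cdot e_\theta+u(r,\theta)$, where $u$ has no first harmonic in $\theta$. Then
\[
u+u_{\theta\theta}=ra,\qquad Y=\cc(r)+ue_\theta+u_\theta t_\theta .
\]
We measure the shapes and the relative positions of the curves by
\[
\eta_1=\sup\frac{|u|+|u_\theta|}r,\qquad \eta_2=\eta_1+\sup\frac{|\cc(r)-\cc(\rho)|}{r+\rho}.
\]
Both are $O(\eta)$. The symbol $\ngl$ stands for any quantity such that, for every $\sigma>0$,
\[
|\ngl|\le\sigma\eta+C_\sigma(\eta^2+\delta),
\]
with $C_\sigma$ depending only on $s$ and $\sigma$. We shall show in turn that $\eta_1$, $\eta_2$, $\|a\|_\infty$ and $\|b\|_\infty$ are of this type.

Let $\psi^0_\rho=G*\mathbf 1_{B_\rho}$, and define
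\begin{gather*}
g_l(r,\rho)=\int_{-\pi}^{\pi}G(re_0-\rho e_\phi)\cos l\phi\,d\phi,\qquad k(r,\rho)=-\frac{\partial_r\psi^0_\rho}{r}=\frac\rho r\,g_1(r,\rho),\\
w(r,\rho)=\rho^2\max(r,\rho)^{2s-4},\qquad w(r)=\kappa+\int w(r,\rho)\,d\nu(\rho)\ge c .
\end{gather*}
The properties of these kernels are collected in Lemma \ref{A1}.

To \emph{normalize at the radius $r$} means to replace $A_\rho$ by $r^{-1}(A_{r\rho}-\cc(r))$ and $\Psi$ by $r^{-2}\Psi(\cc(r)+r\,\cdot)$. The measure $\nu$ is then dilated and multiplied by $r^{2s-2}$. The numbers $\kappa,\delta,\eta,\eta_1,\eta_2$ and $w(r)$ do not change. After normalization we have $r=1$, $\cc(1)=0$, and $\delta\le C\delta\,w(1)$. If $s=1$ we add a constant to $G$ so that $G\ge1$ on $B_{20}$. With $s_0=\min(s,1/4)$ we have, for every $s$,
\[
|D^mG(x)|\le C_m|x|^{2s_0-2-m}\quad\text{on }B_{20}.
\]
Below, $y=\rho e_\phi$, and we ignore $\nu$-null sets of radii such as $\rho=1$.

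\subsection{The shapes of the curves}

\begin{lemma}\label{shape}
$\eta_1\le\ngl$.
\end{lemma}

\begin{proof}
Let $\hat u_l(r)$ be the Fourier coefficients of $u(r,\cdot)$. The area formula $2\pi r^2=\int((r+u)^2-u_\theta^2)\,d\theta$ gives $|\hat u_0|\le C\eta^2r$. Fix $l\ge2$ and normalize at a radius where $|\hat u_l(r)|/r$ is largest.

For $0\le\tau\le1$ let $X^\tau=\id+\tau Y$. The domain $X^\tau(B_\rho)$ has support function $\rho+\tau(h-\rho)$, and its potential $\psi_\rho^\tau$ satisfies
\begin{equation}\label{grad}
\nabla\psi^\tau_\rho(x')=-\int G(x'-X^\tau(y))\,e_\phi\,\rho\,(1+\tau a(y))\,d\phi .
\end{equation}
Put $T(\tau,\theta)=t_\theta\cdot\nabla\psi^\tau_\rho(X^\tau(x))$, where $x=e_\theta$. We claim that its $l$-th Fourier coefficient satisfies
\begin{equation}\label{second}
|\partial_\tau^2\hat T_l|\le C\eta^2w(1,\rho).
\end{equation}

If $1/4\le\rho\le4$, use \eqref{grad}, the bound $|Y(x)-Y(y)|\le C\eta|x-y|$, and $|t_\theta\cdot e_\phi|\le C|x-y|$. They give $|\partial^2_\tau T|\le C\eta^2\int|x-y|^{2s_0-1}d\phi\le C\eta^2$.

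If $\rho<1/4$, write instead
\[
T=t_\theta\cdot\int_{B_\rho}\nabla G(X^\tau(x)-X^\tau(y'))\det DX^\tau(y')\,dy',
\]
which gives $|\partial_\tau^2T|\le C\eta^2\rho^2$.

If $\rho>4$, then \eqref{grad} gives $|\partial_\tau^iD^m\psi_\rho^\tau|\le C\eta^i\rho^{2s-m}$ on $B_{\rho/2}$, for $i\le2$ and $2\le m\le4$. Hence the second $\tau$-derivative of $\nabla\psi^\tau_\rho(X^\tau(x))-\nabla\psi^\tau_\rho(0)$ is $O(\eta^2\rho^{2s-2})$. The remaining term $t_\theta\cdot\nabla\psi_\rho^\tau(0)$ is a first harmonic. This proves \eqref{second}.

Now $T(0,\cdot)=0$ and $(1+\tau a)T=\partial_\theta[\psi_\rho^\tau(X^\tau(x))]$. Therefore
\[
\partial_\tau T(0,\theta)=\partial_\theta\Big[-\rho g_1(1,\rho)(h(1,\theta)-1)+\rho\int G(x-y)(h(\rho,\phi)-\rho)\,d\phi\Big].
\]
The function $t_\theta\cdot\nabla V(X(x))$ is a first harmonic plus $O(\delta)$, and $t_\theta\cdot X(x)=h_\theta$. So the $l$-th coefficient of the equation $t_\theta\cdot\nabla\Psi(X(x))=0$ yields
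\[
\kappa\hat u_l(1)+\int\rho\big[g_1(1,\rho)\hat u_l(1)-g_l(1,\rho)\hat u_l(\rho)\big]d\nu=O\big((\eta^2+\delta)w(1)\big).
\]
Since $|\hat u_l(\rho)|\le\rho|\hat u_l(1)|$, Lemma \ref{A1}(i) shows that the left side has modulus at least $c\,w(1)|\hat u_l(1)|$. Thus $|\hat u_l(r)|\le C(\eta^2+\delta)r$ for all $r$ and $l$. For $l>J$ we use instead $(1-l^2)\hat u_l=r\hat a_l$ and Parseval's identity. Summing, we get $\eta_1\le CJ^2(\eta^2+\delta)+CJ^{-1/2}\eta$ for every $J\ge2$.
\end{proof}

\subsection{The positions of the curves}
Linearization does not control the first harmonics. The force that holds an inner part of the core in place may be far smaller than the quadratic errors coming from its interaction with itself. We use a nonlinear maximum principle instead.

\begin{lemma}\label{position}
$\eta_2\le C(\eta_1+\delta)$, and hence $\eta_2\le\ngl$.
\end{lemma}

\begin{proof}
A \emph{chord} of $A_r$ is a nonempty intersection $P$ of $\overline{A_r}$ with a horizontal line. Let $x^-,x^+$ be its left and right ends, and let $m(P)$ be the abscissa of its midpoint. We have
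\[
|x^+-\cc(r)|^2-|x^--\cc(r)|^2=2|P|\,(m(P)-\cc_1(r)),\qquad \partial_\theta|X-\cc(r)|^2=2Ru_\theta .
\]
The shorter arc from $x^-$ to $x^+$ has length $O(|P|)$, so
\begin{equation}\label{mid}
|m(P)-\cc_1(r)|\le C\eta_1r .
\end{equation}
Let $\mu$ be the maximum of $(m(P)-m(P'))/\max(r,r')$ over all $r,r'\in I$ and all chords $P$ of $A_r$ and $P'$ of $A_{r'}$. By \eqref{mid}, $\mu\le C\eta$. Since the horizontal direction is arbitrary, \eqref{mid} also shows that it suffices to prove $\mu\le C(\eta_1+\delta)$.

Let $P_+,P_-$ attain the maximum, and normalize at the larger of their two radii. Put $m_\pm=m(P_\pm)$. Then $m_+-m_-=\mu$, and every chord $P$ of $A_\rho$ satisfies
\begin{equation}\label{range}
m_--\mu(\rho-1)_+\le m(P)\le m_++\mu(\rho-1)_+ .
\end{equation}
Define $D_Pf=(f(x^-)-f(x^+))/|P|$, and $D_Pf=-\partial_1f$ if $P$ is a point. Let $\Lambda=D_{P_+}-D_{P_-}$. Then
\[
\Lambda\Psi=0,\qquad \Lambda(-|x|^2/2)=\mu,\qquad |\Lambda V|\le C\delta .
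\]
The lemma therefore follows from the inequality
\begin{equation}\label{claim}
\Lambda\psi_\rho\ge(c\mu-C\eta_1)\,w(1,\rho),
\end{equation}
which we prove in three ranges of $\rho$.

\emph{Case 1: $\rho\le1$.} With $c_0=10^{2s-4}\beta$, the function $G+c_0|x|^2/2$ is radially nonincreasing on $B_{10}$. Let $\widetilde G$ be its extension by a constant. For a horizontal segment $L$, the function $x_1\mapsto\int_L\widetilde G(x-x')\,dx'_1$ is symmetric decreasing about $m(L)$. Let $A\subset B_4$ be convex, and let $P\subset B_4$ be a horizontal segment. If every chord $L$ of $A$ has $m(L)\le m(P)$, it follows that $D_P(\widetilde G*\mathbf 1_A)\ge0$, that is,
\begin{equation}\label{steiner}
D_P(G*\mathbf 1_A)\ge c_0\int_A(m(P)-x'_1)\,dx' .
\end{equation}
The reverse inequality holds if every $m(L)\ge m(P)$. By \eqref{range}, we get $\Lambda\psi_\rho\ge c_0\pi\rho^2\mu$.

\emph{Case 2: $\rho=1+d$ with $0<d\le d_0$}, where $d_0$ is chosen below. By \eqref{range}, inequality \eqref{steiner} applies to $P_+$ and $A_\rho-\mu d\,e_0$, and its reverse applies to $P_-$ and $A_\rho+\mu d\,e_0$. This gives the lower bound $c_0\pi\mu$, up to the errors caused by the two shifts.

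To estimate these errors, let $P$ be a nondegenerate chord of some $A_r$ with $r\le1$, and let $|\tau|\le\mu d\le d/4$. Then
\[
\partial_\tau D_P[\psi_\rho(\cdot+\tau e_0)]=\frac1{|P|}\int_{\partial A_\rho}\big[G(x^++\tau e_0-x')-G(x^-+\tau e_0-x')\big]n_1(x')\,ds .
\]
Let $\ell_1\le\ell_2$ be the two distances $|x^\pm+\tau e_0-x'|$. Since $h_r\ge1/2$, we have $\ell_1\ge d/4$. Also $\ell_2-\ell_1\le|P|$, so the bracket is at most $C|P|\ell_1^{2s_0-2}/\ell_2$ in modulus. As $X$ is bi-Lipschitz and $\rho\ge1$, the normals satisfy $|n(x')-n(x^\pm)|\le C\ell_2$. Since $n_1(x^-)\le0\le n_1(x^+)$, this gives $|n_1(x')|\le C\ell_2$.

The $\tau$-derivative is therefore bounded by $C\int\ell_1^{2s_0-2}ds\le Cd^{2s_0-1}$. By continuity the same holds for degenerate chords. Hence $\Lambda\psi_\rho\ge\mu(c_0\pi-Cd^{2s_0})$, and we fix $d_0$ so that this is at least $c_0\mu$.

\emph{Case 3: $\rho>1+d_0$.} The symmetric difference of $A_\rho$ and $\cc(\rho)+B_\rho$ has area $O(\eta_1\rho^2)$, and its distance from $A_1$ is at least $c\rho$. Replacing $\psi_\rho$ by $\psi^0_\rho(\cdot-\cc(\rho))$ thus changes the Hessian on $A_1$, and hence $\Lambda\psi_\rho$, by $O(\eta_1\rho^{2s-2})$. For the radial potential, the mean value theorem in the variable $|x-\cc(\rho)|^2$ gives
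\[
D_{P_\pm}[\psi^0_\rho(\cdot-\cc(\rho))]=k_\pm\,(m_\pm-\cc_1(\rho)),\qquad k_\pm=k(r_\pm,\rho).
\]
Here $r_\pm$ is the distance from $\cc(\rho)$ to some point of $P_\pm$. Thus $r_\pm\le1+C\eta\rho$ and $|r_+-r_-|\le3$.

Put $k_0=k(0,\rho)=\pi\beta\rho^{2s-2}$. By Lemma \ref{A1}(ii), $k(\cdot,\rho)$ is nondecreasing on $[0,\rho)$, and it increases by at most $k_0/(\rho^2-1)$ on $[0,1]$. The part of the interval between $r_-$ and $r_+$ that lies beyond $1$ has length at most $C\min(1,\eta\rho)$. On that part, $\partial_rk\le Ck_0(1+\eta\rho)/\rho^2$. Hence
\[
k_\pm\ge k_0,\qquad|k_+-k_-|\le k_0\Big(\frac1{\rho^2-1}+\frac{C\eta}\rho\Big).
\]
By \eqref{mid} and \eqref{range}, the distance from $\cc_1(\rho)$ to $[m_-,m_+]$ is at most $\mu(\rho-1)+C\eta_1\rho$. Consequently
\begin{align*}
k_+(m_+-\cc_1(\rho))+k_-(\cc_1(\rho)-m_-)&\ge k_0\mu-|k_+-k_-|\big(\mu(\rho-1)+C\eta_1\rho\big)\\
&\ge k_0\Big[\Big(1-\frac1{\rho+1}-C\eta\Big)\mu-C\eta_1\Big].
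\end{align*}
Since $1/(\rho+1)\le1/2$, this completes the proof of \eqref{claim}.
\end{proof}

\subsection{Curvature and spacing}
Normalize at any radius. For a function $f$, define at the point $X(e_\theta)$
\[
\sN f=-e_\theta\cdot\nabla f,\quad \sT f=-t_\theta\cdot\nabla f,\quad \sH f=-D^2f[t_\theta,t_\theta],\quad \sK f=-D^2f[e_\theta,t_\theta].
\]
Differentiating the identity $t_\theta\cdot\nabla\Psi(X)=0$ in $\theta$ and in $r$ gives
\begin{equation}\label{eqs}
\sT\Psi=0,\qquad R\,\sH\Psi=\sN\Psi,\qquad h_r\,\sK\Psi+b\,\sH\Psi=0 .
\end{equation}
In formulas we rotate so that $\theta=0$, and write $x=e=e_0$, $t=t_0$ and $Z=X(x)-X(y)$. By \eqref{grad},
\begin{equation}\label{NTHK}
\begin{aligned}
\sN\psi_\rho&=\int G(Z)\cos\phi\,R(y)\,d\phi,&\quad \sT\psi_\rho&=\int G(Z)\sin\phi\,R(y)\,d\phi,\\
\sH\psi_\rho&=\int t\cdot\nabla G(Z)\sin\phi\,R(y)\,d\phi,& \sK\psi_\rho&=\int e\cdot\nabla G(Z)\sin\phi\,R(y)\,d\phi .
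\end{aligned}
\end{equation}
For concentric discs, $\sN\psi_\rho=\sH\psi_\rho=k(1,\rho)$ and $\sT\psi_\rho=\sK\psi_\rho=0$.

All four operators commute with integration against $\nu$. Indeed, $\zeta=\int\mathbf 1_{A_\rho}d\nu$ is in $C^2_0$, and $-\nabla\zeta\,dx'=e_\phi R\,d\phi\,d\nu$ in the coordinates $x'=X(y)$. The function $t\cdot\nabla\zeta$ vanishes at $X(x)$. Hence the gradient of $G*(t\cdot\nabla\zeta)$ at $X(x)$ is given by the absolutely convergent integral $\nabla G*(t\cdot\nabla\zeta)$.

Since $\partial_\phi G(Z)=-R(y)\,t_\phi\cdot\nabla G(Z)$, an integration by parts in $\sH\psi_\rho$ gives
\begin{equation}\label{Xi}
R(x)\sH\psi_\rho-\sN\psi_\rho=\rho\int G(Z)\cos\phi\,(a(x)-a(y))\,d\phi+R(x)\,\mathcal I_\rho,
\end{equation}
where
\[
\mathcal I_\rho=\int\big[(1-\rho)G(Z)\cos\phi+(t-t_\phi)\cdot\nabla G(Z)\sin\phi\,R(y)\big]d\phi .
\]
In particular $\mathcal I_\rho=0$ for concentric discs. For small $\sigma>0$, fix a smooth even cutoff $0\le\chi_\sigma(\phi)\le1$ that equals $1$ for $|\phi|\le\sigma$ and $0$ for $|\phi|\ge2\sigma$.

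\begin{lemma}\label{near}
For $1/4\le\rho\le4$ we have $|\sT\psi_\rho|+|\mathcal I_\rho|\le\ngl$. If in addition $|\rho-1|\ge s/8$, then $|\sK\psi_\rho|\le\ngl$.
\end{lemma}

\begin{proof}
All three quantities vanish for concentric discs. The integrands of $\sT\psi_\rho$ and $\mathcal I_\rho$ differ from those for concentric discs by $O(\eta|\phi|^{2s_0-1})$. So the part cut out by $\chi_\sigma$ changes by $O(\eta\sigma^{2s_0})$.

In the remaining part the kernels are smooth, and $Z=x-y+O(\eta_2)$. We first replace $Z$ by $x-y$. We then use $R(y)-\rho=u+u_{\phi\phi}$ and integrate by parts. This part therefore changes by at most $C_\sigma\eta_2$, and Lemma \ref{position} applies. For $\sK\psi_\rho$ with $|\rho-1|\ge s/8$, the same argument works without a cutoff.
\end{proof}

Set
\[
\Psi^\circ=\Psi-\int_{[1/4,4]}\psi_\rho\,d\nu,\qquad k^\circ=\kappa+\int_{\rho\notin[1/4,4]}k(1,\rho)\,d\nu,\qquad \bar k=\kappa+\int k(1,\rho)\,d\nu .
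\]
By Lemma \ref{A1}(ii), $\bar k\ge c\,w(1)$.

\begin{lemma}\label{far}
We have
\begin{gather}
(\sN\Psi^\circ,\sH\Psi^\circ,\sK\Psi^\circ)=(k^\circ,k^\circ,0)+O(\ngl\,w(1)),\label{circ}\\
\sN\Psi=(1+O(\eta+\delta))\,\bar k .\label{normal}
\end{gather}
\end{lemma}

\begin{proof}
For $\rho<1/4$, compare $A_\rho$ with $\cc(\rho)+B_\rho$ and then with $B_\rho$. This shows that the first and second derivatives of $\psi_\rho-\psi_\rho^0$ are $O(\eta_2\rho^2)$ near the unit circle. For $\rho>4$, the set $A_\rho\triangle B_\rho$ has area $O(\eta_2\rho^2)$, so $D^2(\psi_\rho-\psi^0_\rho)=O(\eta_2\rho^{2s-2})$ on $B_2$. Let $-p$ be the gradient at the origin of $V+\int_{\rho>4}\psi_\rho\,d\nu$. Since $X(e_\theta)=e_\theta+O(\eta_1)$, we obtain, for every $\theta$,
\[
(\sN,\sT,\sH,\sK)\Psi^\circ=(k^\circ+p\cdot e_\theta,\ p\cdot t_\theta,\ k^\circ,\ 0)+O\big((\eta_2+\delta)w(1)\big).
\]
The equation $\sT\Psi=0$ and Lemma \ref{near} now give $|p|\le\ngl\,w(1)$. This proves \eqref{circ}.

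For $1/4\le\rho\le4$, the kernel $G(x-y)(1-\cos\phi)$ is bounded and $k(1,\rho)\ge c$. Hence
\begin{equation}\label{Gk}
\int|x-y|^{2s-2}d\phi\le C\int G(x-y)\,d\phi\le Ck(1,\rho).
\end{equation}
By \eqref{NTHK}, $\sN\psi_\rho=(1+O(\eta))k(1,\rho)$ for these $\rho$, and \eqref{normal} follows.
\end{proof}

\begin{lemma}\label{curv}
$\|a\|_\infty\le\ngl$.
\end{lemma}

\begin{proof}
Normalize and rotate so that $|a|$ is largest at $x=e$. Assume $a(x)\ge0$; otherwise reverse the inequalities. Let $1/4\le\rho\le4$. Pairing $\phi$ with $\pi-\phi$, we can fix $\sigma$, depending only on $s$, such that
\[
\int(1-\chi_\sigma)G(x-y)\cos\phi\,d\phi\ge c .
\]
Consider the integral in \eqref{Xi}. The part cut out by $\chi_\sigma$ is nonnegative, because $a(x)\ge a(y)$. In the other part, replacing $Z$ by $x-y$ costs $O(\eta^2)$. The term containing $a(y)=(u+u_{\phi\phi})/\rho$ is then $O(\eta_1)$, by integration by parts. With Lemma \ref{near}, this gives
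\[
R(x)\sH\psi_\rho-\sN\psi_\rho\ge c\,a(x)-\ngl .
\]
By \eqref{circ}, $R(x)\sH\Psi^\circ-\sN\Psi^\circ\ge k^\circ a(x)-\ngl\,w(1)$. Adding up and using \eqref{eqs}, we get $0\ge(c\,a(x)-\ngl)\,w(1)$.
\end{proof}

\begin{lemma}\label{spacing}
$\|b\|_\infty\le\ngl$.
\end{lemma}

\begin{proof}
Normalize and rotate so that $|b|$ is largest at $x=e$. Let $|\rho-1|<s/8$ and $v=Y(e)-Y(\rho e)$. By \eqref{dY},
\[
|v|\le C\eta|1-\rho|,\qquad|v\cdot t|\le\|b\|_\infty|1-\rho|,\qquad Z=x-y+v+O(\|a\|_\infty|\phi|).
\]
Taylor's formula in \eqref{NTHK}, together with \eqref{Gk}, gives
\[
\sK\psi_\rho=\rho\int\big[\partial_1G+v\cdot\nabla\partial_1G\big](x-y)\sin\phi\,d\phi+O\big((\|a\|_\infty+\eta^2)k(1,\rho)\big).
\]
The functions $\partial_1G(x-y)$ and $\partial_1^2G(x-y)$ are even in $\phi$ and contribute nothing. Since $k(r,\rho)=\rho\int\partial_2G(re-y)\sin\phi\,d\phi$, the main term equals $(v\cdot t)\,\partial_rk(1,\rho)$. By Lemma \ref{A1}(iii), its modulus is at most $(1-s/2)\|b\|_\infty k(1,\rho)$.

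Lemmas \ref{near}, \ref{far} and \ref{curv} control all other contributions, so
\[
|\sK\Psi|\le\big[(1-s/2)\|b\|_\infty+\ngl\big]\bar k .
\]
By \eqref{eqs} and \eqref{normal}, $\|b\|_\infty=|b(x)|\le(1+C\eta+C\delta)|\sK\Psi|/\bar k$. As $1-s/2<1$, the lemma follows.
\end{proof}

\begin{proof}[Proof of Proposition \ref{apriori}]
Lemmas \ref{curv} and \ref{spacing} give $\eta\le\frac12\eta+C(\eta^2+\delta)$. Hence $\eta\le C\delta$ if $\eta_0$ is small. The bound on $\partial_n\Psi$ is \eqref{normal} with the normalization undone.
\end{proof}

\section{Construction of rotating and traveling vortices}\label{Sec3}

From now on, constants may also depend on $q$, the $\gamma_j$ and $U$. They do not depend on the profiles unless we say so.

\subsection{Smooth profiles}
Suppose first that $\xi_j^*=\int\mathbf 1_{B_\rho}d\nu_j(\rho)$, where $\nu_j\ge0$ has density in $C_0^\infty((8r_0,1))$ and $\int\pi\rho^2d\nu_j=1$.

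Let $\mathcal O$ be the set of $\Psi\in C^2(\overline{B_5})$ for which there are a nest of distortion less than $\eta_0$, with $\overline{A_2}\subset B_3$, and numbers $\lambda(r)$, such that
\[
A_r=\{\Psi>\lambda(r)\},\qquad\partial A_r=\{\Psi=\lambda(r)\},\qquad\nabla\Psi\ne0\text{ on }\partial A_r\qquad(r\in I).
\]
The nest is determined by $\Psi$, because $|A_r|=\pi r^2$. By the implicit function theorem, $\mathcal O$ is open, and $h$ and $\lambda$ depend continuously on $\Psi$ in the $C^2$ norms.

Given $\Psi_1,\dots,\Psi_N\in\mathcal O$ and $z\in\overline U$, let $\zeta_j=\int\mathbf 1_{A_{j,\rho}}d\nu_j(\rho)$, where $(A_{j,\rho})$ is the nest of $\Psi_j$. Then $\zeta_j\in\mathcal R(\xi_j)\cap C_0^2(B_3)$. Define $\omega_j$ as in Theorem \ref{thm1}, and put
\[
\Phi_j=q+\sum_{i\ne j}G*\omega_i,\qquad F_j=\int\omega_j\nabla\Phi_j\,dx,\qquad\bar y_j=\int y\,\zeta_j(y)\,dy,
\]
\begin{equation}\label{Vj}
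V_j(y)=\frac{\varepsilon_j^{2-2s}}{\gamma_j}\Big[\Phi_j(z_j+\varepsilon_jy)-\frac{\varepsilon_j}{\gamma_j}F_j\cdot y\Big].
\end{equation}
Then $\int\zeta_j\nabla V_j=0$. For small $\varepsilon_0$ the cores are well separated, so $|D^2V_j|\le C\varepsilon_j^{4-2s}$ on $\overline{B_5}$. It follows that $|\nabla V_j|\le C\varepsilon_j^{4-2s}$ there too.

Let $\Pi$ be the orthogonal projection onto $S$. For $\tau\in[0,1]$ consider the system
\begin{equation}\label{hom}
\begin{cases}
\Psi_j=\tau\,(G*\zeta_j+V_j-\bar y_j\cdot y)-(1-\tau)|y|^2/2,& j=1,\dots,N,\\
z=z-\Pi\big[(1-\tau)\nabla\mathcal H(z)+\tau F\big].&
\end{cases}
\end{equation}
We work in the closed subspace given by $z\in S$ and $\Psi_{Q(j)}\circ Q=\Psi_j$ for $Q\in\Sigma$. The right side of \eqref{hom} preserves this subspace, and $F=(F_j)\in M$ there. It is continuous and locally compact on $[0,1]\times\mathcal O^N\times U$, since convolution with $G$ maps $C_0^2(B_3)$ compactly into $C^2(\overline{B_5})$.

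\begin{lemma}\label{bounds}
If $\varepsilon_0$ is small, every solution of \eqref{hom} with $\Psi_j\in\mathcal O$ and $z\in\overline U$ has the following properties. We have $\bar y_j=0$ and
\begin{equation}\label{force}
|F-\nabla\mathcal H(z)|\le C\max_j\varepsilon_j^2,
\end{equation}
the point $z$ lies in $U$, and the $j$-th nest satisfies
\begin{equation}\label{unif}
\eta+\sup|\cc|\le C\varepsilon_j^{4-2s},\qquad|\nabla\Psi_j|\ge cr\text{ on }\partial A_{j,r},\qquad\lambda'(r)\le-cr .
\end{equation}
The set of all such solutions $(\tau,\Psi,z)$ is compact.
\end{lemma}

\begin{proof}
Since $\Psi_j$ is constant on each $\partial A_{j,\rho}$, we have $\int\zeta_j\nabla\Psi_j=0$. Also $\int\zeta_j\nabla G*\zeta_j=0$, because $G$ is even. By \eqref{hom}, the first identity therefore reads $\bar y_j=0$.

Proposition \ref{apriori} applies with $\nu=\tau\nu_j$, $\kappa=1-\tau$ and $V=\tau V_j$. It gives \eqref{unif}; the bound on $\cc$ uses $\bar y_j=0$, and $\lambda'=h_r\partial_n\Psi_j$. Each $z_j$ is the center of mass of $\omega_j$, so Taylor's formula gives \eqref{force}. By (H), this excludes $z\in\partial U$. None of these conditions on $\varepsilon_0$ involves the profiles.

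For compactness the constants may depend on $\nu_j$, $r_0$ and $\varepsilon_j$. The maps $X$ are uniformly bi-Lipschitz, so $\zeta_j$ is bounded in the Lipschitz norm. Hence $\Psi_j$ is bounded in $C^{1+s/2}$.

Suppose that $\Psi_j$ is bounded in $C^m$ for a noninteger $m>1$. By \eqref{unif}, the level curves are uniformly transversal to the rays from $\cc(r_0)$. Computing their areas in polar coordinates shows that $\lambda^{-1}$ is bounded in $C^m$. So is $\zeta_j$, which equals $\xi^*_j\circ\lambda^{-1}\circ\Psi_j$ between $\partial A_{j,r_0}$ and $\partial A_{j,2}$ and is constant near and beyond these curves. Convolution with $G$ then bounds $\Psi_j$ in $C^{m'}$ for every $m'<m+2s$. After finitely many steps we have a bound in some $C^m$ with $m>2$. Thus the solutions are precompact in $C^2$.

It remains to see that a limit of solutions lies in $\mathcal O$. The bounds \eqref{unif} pass to the limit. So we need only check that the values $\lambda(r)$ are not taken outside $\overline{A_{j,2}}$ or inside $A_{j,r_0}$. Since $\operatorname{supp}\zeta_j\subset B_{5/4}$, equation \eqref{hom} gives $y\cdot\nabla\Psi_j\le-c$ for $3/2\le|y|\le5$. This settles the outside.

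On $A_{j,r_0}$, and for $\rho\ge8r_0$, we have $D^2\psi_\rho=D^2\psi_\rho^0(\cdot-\cc(r_0))+O(\eta\rho^{2s-2})$, as in Lemma \ref{far}. The eigenvalues of $-D^2\psi^0_\rho$ are $k$ and $\partial_r(rk)$, and both are at least $\pi\beta\rho^{2s-2}$ in $B_\rho$. Thus $D^2\Psi_j\le-c\,\mathrm{Id}$ on $A_{j,r_0}$. This settles the inside.
\end{proof}

\begin{lemma}\label{smooth}
System \eqref{hom} has a solution with $\tau=1$, and every such solution has $F=0$. Consequently $\Psi_j$ equals $\gamma_j^{-1}\varepsilon_j^{2-2s}\psi(z_j+\varepsilon_j\,\cdot)$ up to a constant, and $\omega$ satisfies \eqref{weak}.
\end{lemma}

\begin{proof}
For $\tau=0$, the first line of \eqref{hom} is the constant map with value $-|y|^2/2\in\mathcal O$. The fixed point index is therefore $\deg(\nabla(\mathcal H|_S),U,0)\ne0$. Lemmas \ref{bounds} and \ref{A2} give a solution for $\tau=1$. For it, $F\in M$ and $F\perp S$. By (H), it suffices to show that $F\perp\mathfrak g(z)$.

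If $\alpha=0$, the mutual forces cancel, and $\sum_jF_j=-We_0\sum_j\gamma_j=0$.

If $\alpha\neq0$, the mutual torques cancel, and $\sum_j\int\omega_j\,x^\perp\cdot\nabla\Phi_j=0$. On the other hand, $G*\omega_j+\Phi_j-F_j\cdot x/\gamma_j$ is constant on the curves $z_j+\varepsilon_j\partial A_{j,\rho}$. Integrate its derivative along the divergence-free field $x^\perp$ against $\omega_j$. The result is zero, and the term $G*\omega_j$ contributes nothing. Hence $\int\omega_j\,x^\perp\cdot\nabla\Phi_j=z_j^\perp\cdot F_j$, and so $\sum_jz_j^\perp\cdot F_j=0$.

Thus $F=0$. The formula for $\Psi_j$ follows from \eqref{Vj} and the homogeneity of $G$. It shows that $\nabla^\perp\psi\cdot\nabla\omega=0$ pointwise, which implies \eqref{weak}.
\end{proof}

\subsection{Arbitrary profiles}

\begin{proof}[Proof of Theorem \ref{thm1}]
Regard $\xi_j^*$ as a function of the radius. Let $\varrho_n$ be a smooth probability density supported in $(1,1+1/n)$, and set
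\[
\xi_{j,n}(x)=C_{j,n}\int\xi_j^*\big(\max\{\tau|x|,1/n\}\big)\varrho_n(\tau)\,d\tau,
\]
where $C_{j,n}\to1$ makes the mass equal to $1$. These functions have the form treated above, with $r_0=r_{0,n}\to0$. Moreover $\xi_{j,n}\to\xi_j^*$ in $L^1$, and $\xi_{j,n}\le2\xi_j^*$ for large $n$. Since $\varepsilon_0$ does not depend on the profiles, Lemma \ref{smooth} provides solutions $\omega^n$, with centers $z^n$ and cores $\zeta_{j,n}=\xi_{j,n}\circ X_{j,n}^{-1}$.

By \eqref{unif}, $|X_{j,n}(0)|+\Lip(X_{j,n}-\id)\le C\varepsilon_j^{4-2s}$. Along a subsequence, $z^n\to z$ and $X_{j,n}\to X_j$ locally uniformly. The inverse maps converge too, and their Jacobians are uniformly bounded above and below. Approximating $\xi_j^*$ by continuous functions, we see that $\zeta_{j,n}\to\zeta_j:=\xi_j^*\circ X_j^{-1}$ in $L^1$.

Convexity, the areas, and the bound $|h+h_{\theta\theta}-r|\le C\varepsilon_j^{4-2s}r$ pass to the limit. This gives (ii) and $\zeta_j\in\mathcal R(\xi_j)$. Part (i) follows from \eqref{force} and $F=0$, and it implies $z\notin\partial U$.

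We have $\xi_{j,n}(x)\le1/(\pi|x|^2)$. Hence the functions $\omega^n$ are locally uniformly bounded away from the points $x_j=z_j+\varepsilon_jX_j(0)$, and $G*\omega^n\to G*\omega$ locally uniformly there. It follows that $\psi/\gamma_j$ takes a constant value $\lambda_j(r)$ on $z_j+\varepsilon_jX_j(\partial B_r)$. The function $\lambda_j$ is continuous on $(0,2]$, and it is strictly decreasing by \eqref{unif}. We obtain (iii) with
\[
\mu_j=\gamma_j\lambda_j(1),\qquad f_j(\lambda_j(r)-\lambda_j(1))=\varepsilon_j^{-2}\xi_j^*(r),
\]
where $f_j$ is extended monotonically to $\R$.

For (v), change variables by $X_j$ and use (ii). For $|x|=1$ this gives $G*\zeta_j(X_j(x))=G*\xi_j^*(x)+O(\varepsilon_j^{4-2s})$. Since $\Phi_j=O(1)$ near $z_j$, scaling yields (v).

Finally we pass to the limit in \eqref{weak}. Its kernel is $O(|x-y|^{2s-2})$. The convergence in $L^1$ handles the region $|x-y|>\sigma$ for each fixed $\sigma$, and it handles the whole integral if $s=1$. If $s<1$, the region $|x-y|\le\sigma$ contributes, for small $\sigma$ and large $n$, at most
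\[
C_\varphi\sum_j\varepsilon_j^{2s-2}\iint_{|x-y|\le2\sigma/\varepsilon_j}|x-y|^{2s-2}\xi_j^*(x)\xi_j^*(y)\,dxdy .
\]
Under \eqref{energy} this tends to zero with $\sigma$. If instead $\varphi$ is affine near the points $x_j$, the kernel vanishes near each $(x_j,x_j)$. Near the rest of the diagonal the $\omega^n$ are uniformly bounded, so the contribution is $O(\sigma^{2s})$. This proves (iv).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}]
In each case we exhibit $S$ such that $z^*$ is a nondegenerate critical point of $\mathcal H|_S$ and $M\subset S+\mathfrak g(z)$ near $z^*$. Then (H) holds for a small ball $U$, and (i) gives the bound on $|z-z^*|$.

(a) Take $\Sigma$ trivial and $S=\mathfrak g(z^*)^\perp$. If $\alpha=0$, first translate $z^*$ so that it lies in $S$.

(b) Take the dihedral group, with $\iota=1$. Then $S=M=\R z^*$. The function $\rho\mapsto\mathcal H(\rho z^*)$ has positive second derivative for $\rho>0$, and it is critical at $\rho=1$ for the stated $\alpha$. For the monotonicity, let $h$ be the support function of a superlevel set of $\omega_1$. The function $h_\theta+|z_1|\sin\theta$ is $O(\varepsilon_1)$-Lipschitz by (ii), and it vanishes at $0$ and $\pi$ by symmetry. Hence $\partial_\theta|X|^2=2Rh_\theta<0$ on $(0,\pi)$. Every circle about the origin therefore meets the set in at most one arc, centered on the positive $x_1$-axis.

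(c) Let $\Sigma$ be generated by the reflection in the $x_1$-axis, with $\iota=1$, and let $S=\R z^*$. For the odd solution, add the reflection in the $x_2$-axis, with $\iota=-1$. On $S$ we have $\mathcal H=-G(2\rho e_0)-2W\rho$, where $z_1=\rho e_0$. This function has negative second derivative and is critical at $\rho=d$. The monotonicity in $x_2$ follows from symmetry and convexity.

(d) Let $\Sigma$ be generated by the reflection in the $x_1$-axis, and let $S=M$. We argue as for Moulton's collinear configurations \cite{Mo}. The configurations with a given ordering form a convex set. On it $\mathcal H$ has positive definite Hessian, and it tends to $+\infty$ at the boundary and at infinity. So it has exactly one critical point there, which is nondegenerate.
\end{proof}

\appendix

\section{Auxiliary results}

\begin{lemma}\label{A1}
Let $r\neq\rho$ and $\tau=\min(r,\rho)/\max(r,\rho)$.
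\begin{itemize}
\item[(i)] For $l\ge2$ we have $g_l\ge0$ and $\rho\,(rg_1-\rho g_l)\ge\frac{\pi\beta s}2\,r^2w(r,\rho)$.
\item[(ii)] $k(r,\rho)=\pi\beta\,w(r,\rho)\,\mathcal F(\tau^2)$, where $\mathcal F(T)=\sum_{n\ge0}f_nT^n$ with $f_0=1$ and $0\le f_n\le1$.
\item[(iii)] If $|r-\rho|\le sr/8$, then $|r-\rho|\,|\partial_rk|\le(1-s/2)\,k$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $p_n=(1-s)_n/n!$ and $\tilde p_n=(2-s)_{n-1}/n!$, where $(\cdot)_n$ is the rising factorial. Expand $(1-\tau e^{i\phi})^{s-1}$ and its conjugate, or the logarithm if $s=1$. For $l\ge1$ this gives
\[
g_l=\pi\beta\max(r,\rho)^{2s-2}\sum_{n\ge0}p_n\tilde p_{n+l}\,\tau^{2n+l}.
\]
The sequence $\tilde p_n$ is decreasing, with $\tilde p_1=1$ and $\tilde p_2=1-s/2$. Hence every term of the series for $rg_1-\rho g_l$ is nonnegative, and the term $n=0$ gives (i).

Part (ii) holds with $f_n=p_n\tilde p_{n+1}$. These coefficients satisfy $(n+1)f_{n+1}\le(n+1-s)f_n$, so $(1-T)\mathcal F'\le(1-s)\mathcal F$. For $r<\rho$ we deduce
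\[
(\rho-r)\,\partial_rk/k=2\tau(1-\tau)\mathcal F'/\mathcal F\le1-s .
\]
For $r>\rho$, the factor $w$ adds at most $(4-2s)(1-\tau)\le s/2$ to this bound.
\end{proof}

We use the following standard form of the Leray--Schauder principle \cite{GD}.

\begin{lemma}\label{A2}
Let $\mathcal U$ be an open subset of a Banach space $E$. Let $\mathcal T:[0,1]\times\mathcal U\to E$ be continuous, and suppose that it maps some neighborhood of each point to a relatively compact set. If $\{(\tau,x):\mathcal T(\tau,x)=x\}$ is compact, then the fixed point index of $\mathcal T(\tau,\cdot)$ on $\mathcal U$ is defined and independent of $\tau$. If it is nonzero, then $\mathcal T(1,\cdot)$ has a fixed point.
\end{lemma}

The last lemma shows that some hypothesis on the critical point is needed. Its proof adapts the use of the torsion function in \cite{GPSY}.

\begin{lemma}\label{A3}
Let $s=1$, $q=0$ and $(\gamma_1,\gamma_2,\gamma_3)=(1,-\frac12,1)$. Then $(-e_0,0,e_0)$ is a critical point of $\mathcal H$. However, there are no bounded convex domains $D_j$ with disjoint closures such that, for $\omega=\sum\gamma_j|D_j|^{-1}\mathbf 1_{D_j}$, the function $\psi=G*\omega$ is constant on each $\partial D_j$.
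\end{lemma}

\begin{proof}
The first claim is immediate. Suppose that such domains exist. Let $v_j$ solve $-\Delta v_j=1$ in $D_j$ with $v_j=0$ on $\partial D_j$. Then $\psi-\gamma_j|D_j|^{-1}v_j$ is constant in $D_j$. Saint-Venant's inequality states that $\int v_j\le|D_j|^2/(8\pi)$, with equality only for discs (see \cite{GPSY}). Therefore
\[
\frac{(\sum\gamma_j)^2}{4\pi}=-\int\omega\,x\cdot\nabla\psi\,dx=2\sum_j\frac{\gamma_j^2}{|D_j|^2}\int v_j\le\frac{\sum\gamma_j^2}{4\pi}.
\]
The two ends are equal, so each $D_j$ is a disc. The potential of the second and third discs is then harmonic in $D_1$ and constant on $\partial D_1$. Hence it is constant in $D_1$. But it coincides there with the potential of two point vortices, which is not constant on any open set.
\end{proof}

\end{document}
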